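\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}

\title{\large\bf Existence and uniqueness for the Painlev\'e problem\\ with white noise forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

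\begin{document}
\maketitle

\begin{abstract}
We study a planar rigid body with one unilateral contact, Coulomb friction and the energetic impact law, driven by a force with a nondegenerate white noise component. Without noise, large friction leads to states from which there is no regular motion, or more than one (Painlev\'e's paradox).

For every friction coefficient and every restitution coefficient in $[0,1]$, we prove global weak existence and uniqueness from every state outside the paradox set, and we show that this set is never reached. In particular, dynamic jam does not occur, and the motion has a unique continuation after each accumulation of impacts.

The proof combines a spectral analysis of the equation with frozen coefficients with a total variation contraction over successive scales.
\end{abstract}

\section{Introduction}

This paper is about a rigid body that moves in a plane, touches a rough surface at no more than one point, and is driven by a force with a white noise component. We prove that its motion exists for all times and is unique in distribution, however large the friction. In coordinates in which the mass matrix is the identity, the equations are
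\[dX=V\,dt,\qquad dV=b(X,V)\,dt+\sigma\,dW+J(X)^T\left[\begin{array}{c}d\Lambda\\ d\Theta\end{array}\right],\qquad f(X)\geq0.\]
Here $f$ is the gap between the body and the surface, and $J(x)v$ gives the normal and tangential velocities of the contact point. The normal and tangential impulses $\Lambda$ and $\Theta$ obey Coulomb's law with coefficient $\mu$. Section \ref{formulation} gives the details.

When $\sigma=0$ and the contact point slides, its normal acceleration is the free normal acceleration plus $B(x)$ times the normal force. For large $\mu$ the coefficient $B$ can be negative, and the equation for the force then has either no admissible solution or two. This is the paradox of \citet{Pai95}. \citet{GB99} showed that a falling rod can reach $\{B=0\}$ from an open set of initial states (dynamic jam). \citet{NDC11} found a second ambiguity, in which impacts accumulate backward in time (reverse chatter).

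\citet{Ste98} proved existence for inelastic impacts by allowing impacts without collision. Uniqueness can fail for $C^\infty$ forces even without friction. It holds for analytic data in the frictionless case \citep{Bal00} and for a point mass with friction \citep{BB05}; see \citet{BC18}. Compliant regularizations are analyzed by \citet{HK17}, \citet{KH18} and \citet{NVC18}. The survey of \citet{CV16} singles out dynamic jam and reverse chatter as the two ambiguities left for a single planar contact. It asks whether the forward evolution is uniquely defined, whether paradox states can be entered, and what minimal additional ingredient gives a unique evolution in all cases.

We show that white noise of any positive intensity is such an ingredient. The body remains perfectly rigid, and the friction and impact laws are unchanged.

The first step is to prove that the paradox states, including the jam states $B=0$, are never reached (Section \ref{polar}). The singular states that remain are those in which the contact point is on the surface with zero normal velocity, and either sticks or slides with $B>0$. These states can be visited, and impacts can accumulate at them from both sides. We construct a solution by giving the body a small kick at each visit and letting the size of the kick tend to zero (Section \ref{existence}).

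Most of the work goes into uniqueness. After rescaling near a singular state, the coefficients become constant. For the resulting frozen system we prove that the initial state is forgotten strictly faster than the probability of avoiding the singular set decays (Section \ref{frozen}). Both rates carry over to variable coefficients (Section \ref{scaling}). Hence the total error made in replacing a solution by the kicked process vanishes in the limit (Section \ref{uniqueness}).

The closest stochastic results concern a particle on a half line. For this case weak existence and uniqueness were proved by \citet{Ber07,Ber08} for zero restitution, and by \citet{Jac12,Jac13} for positive restitution. Their proofs use excursion theory at a single singular point, together with explicit one-dimensional computations. \citet{BJ15} treat specular reflection in smooth domains, and \citet{BSL04} treat dry friction by multivalued stochastic equations. None of these results covers frictional impacts, for which the singular set is a manifold and the direction of the impulse depends discontinuously on the velocity.

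Two techniques are borrowed from the theory of diffusions with singularities. The use of the leading eigenvalue of a positive operator that advances a process by one scale goes back to \citet{BP87} and \citet{TW93}. Deriving a total variation contraction from a scaling limit, and iterating it over scales, is the method of \citet{CK18} for reflecting diffusions in cusps.

Our theorem is limited to one planar contact and a constant mass matrix. We do not address pathwise uniqueness or the limit $\sigma\to0$. Section \ref{notation} lists the notation.

\section{Formulation of the problem and assumptions}\label{formulation}

States are denoted by $z=(x,v)\in\R^n\times\R^n$.

\begin{condition}\label{geom}
$f\in C^2(\R^n)$. The map $J:\R^n\to\R^{2\times n}$ is $C^1$, it is bounded together with its derivative, and its first row is $\nabla f^T$. The matrix $G:=JJ^T$ is uniformly positive definite on $\{f=0\}$.
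\end{condition}

\begin{condition}\label{force}
$\mu\geq0$ and $e\in[0,1]$. The matrix $\sigma$ is constant and invertible. The drift $b$ is Borel and $|b(z)|\leq C(1+|z|)$.
\end{condition}

We write $u=(p,s):=J(x)v$ for the normal and tangential contact velocities, and set
\[k_\pm(x):=J(x)^T\left[\begin{array}{c}1\\ \mp\mu\end{array}\right],\qquad B_\pm:=\nabla f\cdot k_\pm=G_{11}\mp\mu G_{12}.\]
The set $\{f=0,\,p=0\}$ is the disjoint union of
\begin{align*}
\Sigma_0&:=\{f=p=s=0\},\\
\Sigma_1&:=\{f=p=0,\ s\neq0,\ B_{{\rm sgn}\,s}>0\},\\
\Pi&:=\{f=p=0,\ s\neq0,\ B_{{\rm sgn}\,s}\leq0\}.
\end{align*}
We call $\Pi$ the {\em paradox set}. The state space is
\[E:=E_0\cup\{f=0,\ p>0\}\cup\Sigma_0\cup\Sigma_1,\qquad E_0:=\{(x,v):f(x)>0\}.\]

\begin{example}{\rm
Consider the uniform rod of unit mass and length $2$, with one tip constrained to stay above a horizontal line. Let $(x_1,x_2)$ be its center and $\varphi=\sqrt3\,x_3$ its angle. Then $f=x_2-\sin\varphi$ and $s=v_1+\sqrt3\,v_3\sin\varphi$. Thus $\det G=4$ and $B_\pm=1+3\cos^2\varphi\pm3\mu\sin\varphi\cos\varphi$. The paradox set is nonempty exactly when $\mu\geq4/3$. Condition \ref{geom} also holds for any convex body with a $C^2$ support function above a line.}
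\end{example}

We use the energetic impact law of \citet{Str00}. Let $f(x)=0$ and $p<0$. As a function of the normal impulse $\lambda\geq0$, the velocity follows the curve
\[v(\lambda)=v+J(x)^T\left[\begin{array}{c}\lambda\\ \theta(\lambda)\end{array}\right],\quad \theta(0)=0,\quad|\theta'|\leq\mu,\quad\theta'=-\mu\,{\rm sgn}\,s(\lambda)\ \mbox{ if }s(\lambda)\neq0.\]
The function $s(\lambda)$ is affine until it vanishes. Afterwards it stays at zero if $|G_{12}|\leq\mu G_{22}$, and otherwise it is affine with the sign of $G_{12}$.

The slope of $p(\lambda)$ is $B_{{\rm sgn}\,s}$ in the first phase, and at least $\det G/G_{22}>0$ in the second. If $B_{{\rm sgn}\,s}\leq0$, then $|s|'=|G_{12}|-\mu G_{22}\leq-\det G/|G_{12}|<0$, so the first phase is finite. Therefore $p(\lambda)$ has a unique zero $\lambda_c>0$, and its slopes on both sides of $\lambda_c$ and beyond are positive. Define $\lambda_*\geq\lambda_c$ and the post-impact velocity by
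\[\int_{\lambda_c}^{\lambda_*}p\,d\lambda=-e^2\int_0^{\lambda_c}p\,d\lambda,\qquad\cR(x,v):=v(\lambda_*).\]
The impulse $(\lambda_*,\theta(\lambda_*))$ is a continuous function of $(G,u)$, positively homogeneous of degree one in $u$. The law has the following further properties.
\begin{itemize}
\item[(I1)] $|\cR(x,v)|^2-|v|^2=2\int_0^{\lambda_*}(p+s\theta')\,d\lambda\leq0$.
\item[(I2)] Call the impact {\em sliding} if $s(\lambda)$ keeps a strict sign $\pm$ on $[0,\lambda_*]$. In that case $\cR(x,v)=v+\lambda_*k_\pm$ and $p(\lambda_*)=-ep$. Every impact that starts close enough to a point of $\Sigma_1$ is sliding.
\item[(I3)] $(x,\cR(x,v))\in E$.
\end{itemize}

\begin{definition}\label{sol}
A {\em solution} is an adapted c\`adl\`ag process $Z=(X,V)$, together with adapted c\`adl\`ag processes $I=(\Lambda,\Theta)$, $I_0=0$, and a standard Brownian motion $W$ for the same filtration, such that almost surely:
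\begin{itemize}
\item[a)] $\Lambda$ is nondecreasing, $|d\Theta|\leq\mu\,d\Lambda$, $f(X)\geq0$, $\int1_{\{f(X)>0\}}d\Lambda=0$, and
\begin{equation}\label{eq}
dX=V\,dt,\qquad dV=b(Z)\,dt+\sigma\,dW+J(X)^TdI;
\end{equation}
\item[b)] $V_t=\cR(Z_{t-})$ whenever $f(X_t)=0$ and $p_{t-}<0$;
\item[c)] $V_t=V_{t-}$ whenever $Z_{t-}\in\Sigma_0\cup\Sigma_1$;
\item[d)] the continuous parts satisfy $d\Theta^c=-\mu\,{\rm sgn}(s)\,d\Lambda^c$ on $\{t:Z_t\in\Sigma_1\}$.
\end{itemize}
\end{definition}

\begin{remark}{\rm
The definition allows sustained slip, sustained stick and accumulations of impacts. On $\Pi$ it requires only a), so arbitrary impacts without collision are allowed there. At a contact time $t>0$ we have $p_{t-}\leq0\leq p_t$. Hence $d\Lambda^c$ is carried by $\{f=p=0\}$. By b), c) and (I3), $Z_t\in\Pi$ with $t>0$ implies $Z_{t-}\in\Pi$.}
\end{remark}

\begin{lemma}\label{null}
For any solution, $\{t:f(X_t)=0\}$ has Lebesgue measure zero almost surely.
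\end{lemma}

\begin{proof}
The function $f(X_t)$ has derivative $p_t$ almost everywhere, so $p_t=0$ at almost every contact time. The process $p$ is a semimartingale, and the bracket of its continuous martingale part has density $|\sigma^T\nabla f(X)|^2$, which is positive at contact times. The occupation time formula gives $\int1_{\{p_t=0\}}|\sigma^T\nabla f(X_t)|^2dt=0$.
\end{proof}

It follows that $\sigma W=\int1_{\{f(X)>0\}}(dV-b\,dt)$, so the law of $Z$ determines that of $(Z,I,W)$. Conditions a)--d) are conditions on paths. Solutions can therefore be conditioned and concatenated at stopping times, as in Chapter 6 of \citet{SV79}. We use the usual consequences. If the Laplace transforms of the one-dimensional distributions are uniquely determined for every initial state, then uniqueness in law holds. The laws then depend measurably on the initial state and form a strong Markov family.

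\section{The paradox set is never reached}\label{polar}

By symmetry it is enough to consider $s>0$. Fix $\eta\in(0,1)$ and let
\[\cK:=\{z:f\geq0,\ |z|\leq1/\eta,\ s\geq\eta\},\qquad d(z):=|p|+f^{1/3}+(B_+\vee0)^{1/2}.\]
Then $\cK\cap\Pi=\cK\cap\{d=0\}$. The next lemma says that, however small $d$ is, the body is likely to receive an impulse of fixed size before it reaches $\Pi$.

\begin{lemma}\label{crash}
There exist $c_0,c,r_0>0$ with the following property. If a solution starts at a point of $\cK$ with $0<d\leq r_0$, then with probability at least $c$ there is a $t>0$ such that $\Lambda_t\geq c_0$ and $Z_{t'-}\notin\Pi$ for all $t'\in(0,t]$.
\end{lemma}

\begin{proof}
Let $r:=d(Z_0)$, $q:=f(X)$, $t_1:=\inf\{t:\Lambda_t>c_0\}$ and $M:=\nabla f(X_0)\cdot\sigma W$. For small $r_0$, $M$ is a Brownian motion whose variance lies between two positive constants. We discard the event $\sup_{t\leq r^2}|W_t|>\sqrt r$, whose probability tends to zero with $r$.

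If $c_0$ and $r_0$ are small, then $Z$ is bounded and $s\geq\eta/2$ on $[0,t_1\wedge r^2)$. Moreover, every impact up to time $t_1\wedge r^2$ with $\lambda_*\leq c_0$ is sliding. On this interval, and before the first $t$ with $Z_{t-}\in\Pi$, It\^o's formula and an integration by parts give
\begin{equation}\label{peq}
p_t=p_0+M_t+\int_0^tB_+(X)\,d\Lambda+O(r^2),\qquad B_+(X_t)\leq Cr^2.
\end{equation}

Suppose first that $B_+(X_0)\geq r^2/4$. There is a $c_1\in(0,1)$ such that $B_+(X_t)>0$ for $t\leq t_1\wedge c_1r^2$, so $\Pi$ is not reached by that time. The event $\int_0^{c_1r^2}M\,dt\leq-3r^3$ has probability bounded below. If also $t_1>c_1r^2$, then (\ref{peq}) gives
\[q_{c_1r^2}\leq r^3+r^3-3r^3+Cr^4<0,\]
which is impossible. So on this event we can take $t=t_1$.

Otherwise $|p_0|+q_0^{1/3}\geq r/2$, and hence $p_0^2+16q_0/r\geq r^2/16$. For a fixed small $\delta$, the event $\sup_{t\leq r^2}|M_t+8t/r|\leq\delta r$ has probability bounded below. On it, until the first positive contact time, $p$ and $q$ are within $2\delta r$ and $2\delta r^3$ of
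\[\bar p_t:=p_0-8t/r,\qquad\bar q_t:=q_0+p_0t-4t^2/r.\]
Now $\bar q_{r^2}\leq-2r^3$, and $\bar p^2+16\bar q/r$ is constant. Consequently a contact occurs before time $r^2$, with $p_{t-}\leq-r/5$. This impact has $\lambda_*>c_0$, since otherwise it would be sliding and would raise $p$ by at most $Cr^2$.
\end{proof}

\begin{theorem}\label{never}
For any solution, almost surely neither $Z_{t-}$ nor $Z_t$ belongs to $\Pi$ for any $t>0$. No solution starts in $\Pi$.
\end{theorem}

\begin{proof}
Suppose $Z_{t-}\in\Pi$ with $s_{t-}>0$. By Lemma \ref{null}, there are rational $\eta$ and $a<t$ such that $Z_a\in E_0$ and $Z\in\cK$ on $[a,t)$. Fix $\eta$, $a$ and $t_*>a$, and let $\tau:=\inf\{t>a:Z_{t-}\in\Pi\}$. It suffices to prove that
\[A:=\{Z_a\in E_0,\ \tau\leq t_*,\ Z_{\tau-}\in\Pi,\ Z\in\cK\mbox{ on }[a,\tau)\}\]
is a null event. Define $S_m:=\inf\{t\geq a:d(Z_t)<1/m\}$ and
\[A_m:=\{Z_a\in E_0,\ S_m<\tau\wedge t_*,\ Z\in\cK\mbox{ on }[a,S_m]\}\in\cF_{S_m}.\]
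On $A_m$ we have $0<d(Z_{S_m})\leq1/m$. The events $A_m$ decrease to $A$, and $S_m\uparrow\tau$ on $A$. Lemma \ref{crash}, applied at $S_m$, gives for large $m$
\[c\,\P(A_m)\leq\P(A_m\setminus A)+\P(A\cap\{\Lambda_{\tau-}-\Lambda_{S_m}\geq c_0\}).\]
Both terms on the right tend to zero, so $\P(A)=0$.

Now suppose $Z_0\in\Pi$. Since $\Pi$ is not visited at positive times, (\ref{peq}) holds for every small $r$. The first case in the proof of Lemma \ref{crash}, with $c_1=1$, then gives $\P(\Lambda_{r^2}\geq c_0)\geq c$ for every small $r$. This contradicts right continuity.
\end{proof}

\begin{remark}\label{stopped}{\rm
The proof applies without change to a solution that is stopped when $Z_{t-}$ or $Z_t$ reaches $\Sigma_0\cup\Pi$.}
\end{remark}

At a point $z\in\Pi$ with $B_{{\rm sgn}\,s}<0$, the function $p(\lambda)$ still has a unique positive zero. So $\cR$ extends continuously to $z$, and $\cR(z)$ is the classical impact without collision. Near such a point the noise selects this impact, whatever the free normal acceleration.

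\begin{proposition}\label{iwc}
Let $z=(x,v)\in\Pi$ with $B_{{\rm sgn}\,s}<0$, and let $Z^j$ be solutions starting at points $z_j\to z$. Let $t_j$ be the first positive contact time of $Z^j$. Then $t_j\to0$ and $Z^j_{t_j}\to(x,\cR(z))$ in probability.
\end{proposition}

\begin{proof}
For large $j$, either $z_j\in E_0$ or $p(z_j)>0$. Until $t_j$, and while $Z^j$ remains bounded,
\[f(X^j_t)=\int_0^t\nabla f(x)\cdot\sigma W^j\,dt'+O(t^2)+o(1)\qquad(j\to\infty).\]
By scaling and the zero-one law, the integral is below $-t^{3/2}$ at arbitrarily small times. Thus $t_j\to0$ and $Z^j_{t_j-}\to z$. Near $z$, every state with $f=p=0$ belongs to $\Pi$. By Theorem \ref{never} the contact at $t_j$ is therefore an impact with $p<0$, and the claim follows from the continuity of $\cR$.
\end{proof}

\section{Weak existence and uniqueness}\label{main}

\begin{theorem}\label{mainthm}
Assume Conditions \ref{geom} and \ref{force}. For every $z\in E$ there is a solution starting at $z$, defined for all times, and it is unique in distribution. The solutions form a strong Markov family on $E$. Almost surely $\Lambda^c=0$, so that
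\[V_t=V_0+\int_0^tb(Z)\,dt'+\sigma W_t+\sum_{0<t'\leq t}1_{\{f(X_{t'})=0,\ p_{t'-}<0\}}\big(\cR(Z_{t'-})-V_{t'-}\big),\]
and the sum converges absolutely.
\end{theorem}

Until Section \ref{completion} we take $b=0$. The argument is used twice, first to continue the motion through $\Sigma_1$ and then through $\Sigma_0$. We set it up so that it covers both cases.

A system as in Section \ref{formulation} is called {\em frictional}, and for it $\Sigma:=\Sigma_0$. Near a point of $\Sigma_1$ with position $x_*$ and slip sign $\pm$, all impulses have direction $k_\pm$. Using a smooth cutoff at a small distance from $x_*$, replace $f$ outside a neighborhood of $x_*$ by its linearization at $x_*$. In the same way replace $k_\pm$ by $k_\pm(x_*)$, and call the new vector field $k$. Then $\nabla f$ and $k$ are as uniformly close as we wish to constant vectors with positive scalar product. We fix the cutoff so that Lemma \ref{bounds}(i) applies.

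The corresponding {\em sliding system} is
\[dX=V\,dt,\qquad dV=\sigma\,dW+k(X)\,d\Lambda,\qquad f(X)\geq0,\]
where $d\Lambda$ is carried by the contact times and $p_t=-e\,p_{t-}$ at every contact time $t>0$. For a sliding system we put $J:=\nabla f^T$, $u:=p$, $\Sigma:=\{f=p=0\}$ and $\Sigma_1=\Pi=\emptyset$. Its state space is $E:=E_0\cup\{f=0,\,p\geq0\}$. Lemma \ref{null} holds for it as well.

For a system of either type and $(x_*,v_*)\in\Sigma$, the {\em frozen system} has gap function $\nabla f(x_*)\cdot x$ and constant coefficients $J(x_*)$ and $k(x_*)$. It is of the same type. Let $T:=\inf\{t\geq0:Z_t\in\Sigma\}$. In Sections \ref{existence}--\ref{uniqueness} we assume the following, for the system under study and for its frozen systems.
\begin{itemize}
\item[(H)] From each $z\in E$ there is a solution up to and including time $T$, and it is unique in distribution.
\end{itemize}
Hypothesis (H) is verified in Section \ref{completion}.

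\subsection{Existence}\label{existence}

For small $\eps>0$, construct a process by concatenating the laws in (H). Each time the state is in $\Sigma$, apply at once an additional normal impulse $\eps$. This kick changes $v$ by $\eps\nabla f(x)$ for a frictional system and by $\eps k(x)$ for a sliding system, so it makes $p$ positive. We call the result the {\em $\eps$-solution}. A $0$-solution means any solution.

By (I1), Theorem \ref{never} and the definitions, an $\eps$-solution satisfies, $d\Lambda$-almost everywhere,
\begin{equation}\label{diss}
(u_t+u_{t-})\cdot\frac{dI}{d\Lambda}\leq C\eps\quad\mbox{(frictional)},\qquad p_t+p_{t-}\leq C\eps\quad\mbox{(sliding)}.
\end{equation}
Each kick adds $\eps$ to $\Lambda$, so by Lemma \ref{bounds} the kicks do not accumulate. For $\eps>0$, the $\eps$-solution is thus a Markov process defined for all times. Its transition function is denoted by $P^\eps_t$.

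\begin{proposition}\label{exist}
There is a solution starting at each $z\in E$.
\end{proposition}

\begin{proof}
Apply case (A) of Lemma \ref{compact} to the $\eps$-solutions starting at $z$, with $\eps\to0$.
\end{proof}

\subsection{The frozen system}\label{frozen}

In this subsection the coefficients are constant and $f$ is linear, so $\Sigma$ is a linear subspace. Let
\[D_r(x,v):=(r^3x,rv),\qquad\|z\|:=|v|+|x|^{1/3},\qquad\omega(z):=1+\|z\|^2.\]
If $Z$ is a solution, so are $D_rZ_{t/r^2}$ and, for $(\xi,\xi')\in\Sigma$, the translate $Z_t+(\xi+t\xi',\xi')$.

Let $\cB$ be the space of Borel functions $\psi$ on $E_0$ with $\|\psi\|_\cB:=\sup|\psi|/\omega<\infty$. Let $P^\dagger_t$ be the transition function of the solution killed at $T$, and define
\[Q\psi:=P^\dagger_3(\psi\circ D_{1/2}),\qquad\mbox{so that}\qquad Q^m\psi=P^\dagger_{4^m-1}(\psi\circ D_{2^{-m}}).\]
Lemma \ref{perron} shows that, in operator norm on $\cB$,
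\begin{equation}\label{spec}
Q^m=\rho^m\,h\otimes\nu+O(\rho_1^m),\qquad\frac12<\rho_1<\rho\leq1.
\end{equation}
Here $h\in\cB$ is continuous and strictly positive, and $\nu$ is a measure with full support in $E_0$ and $\nu(\omega)<\infty$.

\begin{proposition}\label{frozenunq}
The solution of a frozen system is unique in distribution.
\end{proposition}

\begin{proof}
Let $Y:=(f(X),JV)$. Fix $\alpha>0$ and a bounded Borel function $F$ of $(f(x),Jv)$. Put $U^\dagger F:=\int_0^\infty e^{-\alpha t}P^\dagger_tF\,dt$. This function is invariant under translations by $\Sigma$.

Fix $m$. For $t\geq4^{-m}$, let $l=l(t)$ be the least nonnegative integer with $4^{-l}\leq t$. Then
\[P^\dagger_tF(D_{2^{-m}}z)=Q^{m-l}\psi_t(z),\qquad\psi_t:=(P^\dagger_{t-4^{-l}+4^{-m}}F)\circ D_{2^{-l}}.\]
Insert (\ref{spec}) and integrate in $t$. Since $\rho_1>1/4$, we obtain
\begin{equation}\label{resexp}
U^\dagger F(D_{2^{-m}}z)=a_m(F)h(z)+O(\rho_1^m)\,\omega(z),
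\end{equation}
where $a_m(F):=\int_{4^{-m}}^\infty e^{-\alpha t}\rho^{m-l}\nu(\psi_t)\,dt$. Clearly $|a_m(F)|\leq a_m(1)\sup|F|$. The times $t\in[1,2]$ give $a_m(1)\geq c\rho^m$.

Let $Z$ be any solution starting in $\Sigma$, and let $\chi_i$ be uniform on $[0,1]$, independent of each other and of $Z$. Set $S_0:=0$ and $S_i':=S_i+4^{-m}\chi_i$. Let $S_{i+1}$ be the first visit to $\Sigma$ at or after $S_i'$. After a translation and a dilation, $Z_{S_i'}$ is conditionally the state at a uniform time of a solution starting at the origin. By (\ref{resexp}) and Lemma \ref{bounds}(i),
\[\E\Big[\int_{S_i}^{S_{i+1}}e^{-\alpha t}F(Z_t)\,dt\,\Big|\,\cF_{S_i}\Big]=e^{-\alpha S_i}\big(a_m(F)h_i+O(\rho_1^m)\big).\]
The random variable $h_i$ does not depend on $F$, and $h_i\geq c$ by Lemma \ref{smooth}(ii). Sum over $i$. The choice $F=1$ shows that $\sum_i\E e^{-\alpha S_i}\leq C\rho^{-m}$ for large $m$. Comparing a general $F$ with $F=1$ then gives
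\[\E\int_0^\infty e^{-\alpha t}F(Z_t)\,dt=\frac{a_m(F)}{\alpha\,a_m(1)}+O\big((\rho_1/\rho)^m\big).\]
The first term on the right does not depend on the solution. Together with (H), this determines the one-dimensional distributions of $Y$ for every initial state, as functions of $Y_0$. Hence it determines the law of $Y$.

Write $W=W'+W''$, where $W''$ is the orthogonal projection of $W$ on $\ker(J\sigma)$. Since $J\sigma W=\int1_{\{f(X)>0\}}d(JV)$, the component $W'$ is a functional of $Y$. Let $g$ be a deterministic step function with compact support and values in $\ker(J\sigma)$. Change the measure by the density $\exp(\int g\cdot dW-\frac12\int|g|^2dt)$, and subtract the first and second primitives of $\sigma g$ from $V$ and $X$. The result is a solution with the same $Y$. So the change of measure does not alter the law of $Y$, and therefore $Y$ is independent of $W''$. Finally, $Y$, $W$ and $Z_0$ determine the impulses, and hence $Z$.
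\end{proof}

Let $P_t$ be the transition function of the frozen system, and let $\bar Q\psi:=P_3(\psi\circ D_{1/2})$. The essential point of the next result is the strict inequality $\rho_2<\rho$.

\begin{proposition}\label{mix}
There is a $\rho_2\in(\rho_1,\rho)$ such that $\|\pi\bar Q^m\|_\omega\leq C\rho_2^m\|\pi\|_\omega$ for every signed measure $\pi$ on $E_0$ with total mass zero.
\end{proposition}

\begin{proof}
The operator $\bar Q$ is power bounded on $\cB$ by Lemma \ref{bounds}(i). Its essential spectral radius is at most $1/4$ by Lemma \ref{perron}. Choose $\rho_2\in(\rho_1,\rho)$ so that the circle of radius $\rho_2$ does not meet the spectrum. Let $\cH_0$ be the finite dimensional spectral subspace for the eigenvalues outside this circle. We must show that $\cH_0$ consists of the constants.

Let $\cH$ be the space of functions $w$ on $\R\times E_0$ such that $w(t,\cdot)=P_{t'}w(t+t',\cdot)$ for all $t$ and all $t'>0$, and such that
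\[\psi_m:=w(4^m,D_{2^m}\,\cdot)\quad\mbox{satisfies}\quad\|\psi_m\|_\cB=o(\rho_2^{-m}).\]
For $w\in\cH$ we have $\psi_m=\bar Q^j\psi_{m+j}$. Letting $j\to\infty$ shows that $\psi_m\in\cH_0$. Conversely, each $\psi_0\in\cH_0$ determines the sequence $\psi_m=\bar Q^{-m}\psi_0$, and through it an element of $\cH$. Thus $\cH$ is isomorphic to $\cH_0$. Under this isomorphism, the dilation $\mathcal Aw(t,z):=w(4t,D_2z)$ corresponds to $\bar Q^{-1}$. Its eigenvalues therefore have modulus in $[1,2)$.

By Lemma \ref{bounds}(i), $\sup_{|t|\leq4^m}\|w(t,D_{2^m}\cdot)\|_\cB\leq C\|\psi_m\|_\cB$. So, for $(\xi,\xi')\in\Sigma$, the space $\cH$ is invariant under the three groups
\[w(t+a,x,v),\qquad w(t,x+a\xi,v),\qquad w(t,x+at\xi',v+a\xi'),\qquad a\in\R.\]
These groups are continuous by Lemma \ref{smooth}(i). Their generators $\mathcal G$ satisfy $\mathcal A\mathcal G\mathcal A^{-1}=\kappa\,\mathcal G$, with $\kappa=1/4$, $1/8$ and $1/2$ respectively. The eigenvalues of conjugation by $\mathcal A$ are ratios of eigenvalues of $\mathcal A$, and so have modulus greater than $1/2$. Hence all three generators vanish. Every $w\in\cH$ is thus independent of time and invariant under translations by $\Sigma$.

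It follows that $P_tw(z)$ has the same value $c_0$ for all $t>0$ and $z\in\Sigma$. By the strong Markov property, $\tilde w:=w-c_0$ satisfies $\tilde w=P^\dagger_t\tilde w$ on $E_0$. By (\ref{spec}),
\[\tilde w=Q^m(\tilde w\circ D_{2^m})=\rho^m\nu(\tilde w\circ D_{2^m})\,h+O(\rho_1^m)\,o(\rho_2^{-m}).\]
So $\tilde w$ is a multiple of $h$. Since $P_1\tilde w(0)=0$ and $h>0$, we conclude that $\tilde w=0$.
\end{proof}

\subsection{Scaling near the singular set}\label{scaling}

We return to variable coefficients. For $z_0=(x_0,v_0)\in\Sigma$ and $r>0$, we observe the process in the frame that moves with velocity $v_0$:
\begin{equation}\label{rescaled}
\bar Z_t:=D_{1/r}\big(X_{r^2t}-x_0-r^2tv_0,\ V_{r^2t}-v_0\big).
\end{equation}
Let $\Phi_r(z):=D_{1/r}(x-x_0-r^2v_0,\,v-v_0)$, so that $\Phi_{Lr}(Z_{L^2r^2})=D_{1/L}\bar Z_{L^2}$. Define the weight
\[\omega_r(z):=1+\|\Phi_r(z)\|^2\wedge r^{-2}.\]

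Fix $z_*\in\Sigma$, and let $\rho$ and $\rho_2$ be those of the system frozen at $z_*$. Choose $0<\beta<\gamma<1$ such that
\[\rho_2<2^{-\gamma}<2^{-\beta}<\rho.\]
Fix also an open ball $O$ whose closure lies in the set $E_0$ of that frozen system.

\begin{lemma}\label{step}
There exist $L=2^m$, $r_0\in(0,1)$, $c>0$ and a neighborhood of $z_*$ such that the following hold for all $z_0\in\Sigma$ in this neighborhood, $r\leq r_0$ and $0<\eps\leq r^2$. Write $t_r:=(L^2-1)r^2$.
\begin{itemize}
\item[(i)] For all $z,z'\in E$,
\[\|P^\eps_{t_r}(z,\cdot)-P^\eps_{t_r}(z',\cdot)\|_{\omega_{Lr}}\leq L^{-\gamma}\big(\omega_r(z)+\omega_r(z')\big).\]
\item[(ii)] If $\Phi_r(z)\in O$, then $\P_z\big(T>t_r,\ \Phi_{Lr}(Z_{t_r})\in O\big)\geq L^{-\beta}$.
\item[(iii)] Every solution starting at $z_0$ satisfies $\P(\Phi_r(Z_{r^2})\in O)\geq c$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii) we regard the process as starting at time $r^2$. Lemma \ref{bounds}(ii) gives
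\begin{equation}\label{lyap}
P^\eps_{t_r}\omega_{Lr}\leq C(1+L^{-2}\omega_r),
\end{equation}
with $C$ independent of $L\geq2$. It also bounds the second moment of $\omega_{Lr}$ when $\omega_r(z)$ is bounded. If $\omega_r(z)+\omega_r(z')\geq L^2$, then (\ref{lyap}) implies (i) as soon as $3CL^{-2}\leq L^{-\gamma}$.

For the remaining assertions, fix $L$ large and argue by contradiction along sequences $z_0^j\to z_*$, $r_j\to0$. By case (B) of Lemma \ref{compact}, the processes (\ref{rescaled}) converge along a subsequence to solutions of the frozen system.

We claim that at each fixed time $t$ after the initial one, their laws converge in total variation. By Lemma \ref{smooth}(i), the limit is almost surely in $E_0$ at time $t$. Positions converge uniformly, so the probability of a contact in $[t-a,t]$ is small, for small $a$ and large $j$. Up to this error, the law at time $t$ is the law at time $t-a$ composed with the transition kernel of the free motion. That kernel is a nondegenerate Gaussian, continuous in total variation in its starting point. The laws at time $t-a$ converge weakly, and the claim follows.

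(i) We may assume $\omega_r(z)+\omega_r(z')<L^2$, and that $\Phi_r(z)\to\bar z$ and $\Phi_r(z')\to\bar z'$. Let $\pi$ and $\pi'$ be the laws of $D_{1/2}\bar Z_4$ for the two limit processes. By (\ref{lyap}) with $L=2$, $\pi(\omega)\leq C\omega(\bar z)$, and similarly for $\pi'$. The claim and uniform integrability show that the upper limit of the left side of (i) is at most
\[\|(\pi-\pi')\bar Q^{m-1}\|_\omega\leq C\rho_2^m\big(\omega(\bar z)+\omega(\bar z')\big).\]
Here $C$ does not depend on $m$, so $C\rho_2^m<L^{-\gamma}$ for large $m$. This is a contradiction.

(ii) We may assume $\Phi_r(z)\to\bar z\in\overline O$. The limit process then starts at $\bar z$. If its path avoids $\Sigma$ on $[1,L^2]$, then by the last part of Lemma \ref{compact} the approximating paths are eventually not kicked on this interval. So the lower limit of the probability in (ii) is at least $Q^m(\bar z,O)$. By (\ref{spec}), this exceeds $L^{-\beta}$ for large $m$, uniformly in $\bar z\in\overline O$.

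(iii) The limit process starts at the origin, and $P_1(0,O)>0$ by Lemma \ref{smooth}(i) and (iv).
\end{proof}

For $\alpha>0$ and $F$ Borel with $|F|\leq1$, let $U^\eps F:=\int_0^\infty e^{-\alpha t}P^\eps_tF\,dt$.

\begin{corollary}\label{local}
Let $z_0$, $r$ and $\eps$ be as in Lemma \ref{step}. Let $Z$ be any solution starting at $z_0$, and let $S$ be its first visit to $\Sigma$ at or after time $r^2$. Then
\begin{align}
\E\int_0^Se^{-\alpha t}dt&\geq cr^\beta,\label{long}\\
\Big|\E\Big[\int_0^Se^{-\alpha t}F(Z_t)\,dt+e^{-\alpha S}U^\eps F(Z_S)\Big]-U^\eps F(z_0)\Big|&\leq Cr^\gamma.\label{err}
\end{align}
\end{corollary}

\begin{proof}
Apply Lemma \ref{step}(iii), and then (ii) at the scales $r,Lr,L^2r,\dots$ that do not exceed $r_0$. This gives $\P(S\geq r_0^2)\geq cr^\beta$, and (\ref{long}) follows.

Between the times $r^2$ and $S$, the solution evolves like the $\eps$-solution, by (H). So the left side of (\ref{err}) is at most $2r^2+|\pi(U^\eps F)|$, where $\pi$ is the law of $Z_{r^2}$ minus $P^\eps_{r^2}(z_0,\cdot)$. By Lemma \ref{bounds}(ii), $\|\pi\|_{\omega_r}\leq C$.

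The positive and negative parts of $\pi$ have equal mass. Integrating Lemma \ref{step}(i) against their normalized product gives $\|\pi P^\eps_{t_r}\|_{\omega_{Lr}}\leq L^{-\gamma}\|\pi\|_{\omega_r}$. Iterating over the same scales, we get
\[\|\pi P^\eps_t\|_{TV}\leq C\big(r/(\sqrt t\wedge r_0)\big)^\gamma,\qquad t>0.\]
Multiply by $e^{-\alpha t}$ and integrate.
\end{proof}

\subsection{Uniqueness}\label{uniqueness}

\begin{proposition}\label{unq}
The solution starting at any $z\in E$ is unique in distribution. Moreover $\int1_\Sigma(Z)\,d\Lambda^c=0$ almost surely.
\end{proposition}

\begin{proof}
Fix $R$, and cover the compact set $\Sigma\cap\{|z|\leq R\}$ by finitely many of the neighborhoods in Lemma \ref{step}. Let $\kappa>0$ be the least of the corresponding differences $\gamma-\beta$. Take $r$ small and $\eps=r^2$.

Let $Z$ be a solution starting at $z$. Set $S_0:=T$, and let $S_{i+1}$ be the first visit to $\Sigma$ at or after $S_i+r^2$. Define
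\[M_i:=\int_0^{S_i}e^{-\alpha t}F(Z_t)\,dt+e^{-\alpha S_i}U^\eps F(Z_{S_i}).\]
By (H), $\E M_0=U^\eps F(z)$. On $\{|Z_{S_i}|\leq R\}$, Corollary \ref{local} gives
\[\big|\E[M_{i+1}-M_i\,|\,\cF_{S_i}]\big|\leq C_Rr^\kappa\,\E\Big[\int_{S_i}^{S_{i+1}}e^{-\alpha t}dt\,\Big|\,\cF_{S_i}\Big].\]
Sum over the indices preceding the first $i$ with $|Z_{S_i}|>R$. With $\tau_R:=\inf\{t:|Z_t|>R\}$, we obtain
\[\Big|\E\int_0^\infty e^{-\alpha t}F(Z_t)\,dt-U^\eps F(z)\Big|\leq\frac{C_Rr^\kappa+2\,\E e^{-\alpha\tau_R}}\alpha.\]
Let $r\to0$ and then $R\to\infty$. The Laplace transform on the left equals $\lim_{\eps\to0}U^\eps F(z)$, so it is the same for all solutions. Uniqueness follows.

All visits to $\Sigma$ occur in the intervals $[S_i,S_i+r^2]$. On $\{|Z_{S_i}|\leq R\}$, Lemma \ref{bounds}(ii) bounds the conditional expectation of $1\wedge(\Lambda_{S_i+r^2}-\Lambda_{S_i})$ by $C_Rr$. Comparing this with (\ref{long}), and using $1-\beta>\kappa$, we get
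\[\E\Big[1\wedge\int_0^{\tau_R}e^{-\alpha t}1_\Sigma(Z_t)\,d\Lambda^c_t\Big]\leq C_Rr^\kappa/\alpha.\]
Let $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{completion}

{\em Sliding systems.} Starting off $\Sigma$, the solution is determined pathwise by successive free flights and impacts. Suppose the contact times accumulate at a finite time. By Lemma \ref{bounds}(i), $Z$ has a left limit there. This limit lies in $\Sigma$, because $p_{t-}\leq0\leq p_t$ at each contact. So (H) holds, and Propositions \ref{exist} and \ref{unq} apply to every sliding system.

\medskip\noindent{\em Frictional systems.} By (I2), each point of $\Sigma_1$ is the center of a closed ball on which the frictional system coincides with a sliding system. This includes the result of every impact that starts in the ball. Choose countably many such balls $\mathcal U_1,\mathcal U_2,\dots$ whose concentric open balls of half the radius cover $\Sigma_1$.

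We proceed in steps until $\Sigma_0$ is reached. If the current state lies in one of the half balls, take the one with least index, say $i$, and run the sliding system until it leaves $\mathcal U_i$. Otherwise run the free motion through the next contact, and apply b) or c) of Definition \ref{sol}. By Remark \ref{stopped}, no step ends in $\Pi$. Each step exists and is unique in distribution.

Suppose that the steps accumulate at a finite time. By Lemma \ref{bounds}(iii), the left limit $z_\infty$ exists. If infinitely many steps end in a contact, then $f=p=0$ at $z_\infty$. If infinitely many steps use balls, their radii tend to zero and their centers tend to $z_\infty$, with the same conclusion.

We cannot have $z_\infty\in\Sigma_1$. In that case all late steps would use one of finitely many balls, and each would move the state by a distance bounded below. Remark \ref{stopped} excludes $z_\infty\in\Pi$. So $z_\infty\in\Sigma_0$, and the accumulation time is $T$.

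This proves (H) for every frictional system, including the frozen ones. Propositions \ref{exist} and \ref{unq} now give existence and uniqueness for $b=0$. The measure $d\Lambda^c$ does not charge the times spent in $\Sigma_0$, by Proposition \ref{unq}. The same proposition, applied to the sliding systems in the balls $\mathcal U_i$, excludes the times spent in $\Sigma_1$. Since $\Pi$ is never visited, $\Lambda^c=0$.

\medskip\noindent{\em The drift.} Up to $\tau_R$ the drift is bounded, and Girsanov's theorem transforms solutions with drift into solutions without drift, and conversely. By Theorem \ref{never} the stopped state lies in $E$, so a stopped solution without drift can be continued. This gives existence, uniqueness and $\Lambda^c=0$ up to $\tau_R$. By Lemma \ref{bounds}(iii), $\P(\tau_R\leq t)\to0$ as $R\to\infty$ under the laws with drift. The theorem follows. \hfill$\Box$

\section{Technical lemmas}\label{technical}

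\begin{lemma}\label{osc}
On an interval $[a,a']$, let $V=A+w$. Here $w$ is continuous with $w_a=0$, and $A$ is c\`adl\`ag with $dA=\kappa\,d\Lambda$, where $\Lambda$ is nondecreasing and $|\kappa|\leq C_0$. Let $\mathsf P$ be an orthogonal projection, $v$ a vector, $\eta\geq0$ and $|\zeta|\leq C_0$. Suppose that, $d\Lambda$-almost everywhere,
\[\zeta\cdot\mathsf P\kappa\geq1,\qquad\mathsf P(V_t+V_{t-}-2v)\cdot\kappa\leq\eta.\]
Then, with $C$ depending only on $C_0$,
\[\Lambda_{a'}-\Lambda_a+\sup|V-v|\leq C\big(|V_a-v|+\sup|w|+\eta\big).\]
\end{lemma}

\begin{proof}
We may take $v=0$. Let $y:=\Lambda_{a'}-\Lambda_a$. Since $d|\mathsf PA|^2=\mathsf P(A_t+A_{t-})\cdot\kappa\,d\Lambda$, we have
\[|\mathsf PA_{a'}|^2\leq|V_a|^2+(\eta+2C_0\sup|w|)\,y.\]
Also $y\leq\zeta\cdot\mathsf P(A_{a'}-A_a)\leq C_0(|\mathsf PA_{a'}|+|V_a|)$. These two inequalities bound $y$, and $|V|\leq|V_a|+C_0y+\sup|w|$.
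\end{proof}

We apply this lemma to $\eps$-solutions in two ways, with $w=\sigma(W-W_a)$. In both, $x_0$ is a point with $f(x_0)=0$, and $J(X)$ or $k(X)$ is close to its value at $x_0$.

For a frictional system, take $\mathsf P$ to be the identity and $J(x_0)\zeta=(2,0)$. By (\ref{diss}) we may choose
\begin{equation}\label{etaF}
\eta=C\big(\eps+\sup|J(X)v|\big).
\end{equation}
For a sliding system, or for a frictional system while all impulses are sliding, let $\mathsf P$ project on $N:=\nabla f(x_0)$, and take $\zeta$ to be a multiple of $N$. By (\ref{diss}) we may choose
\begin{equation}\label{etaS}
\eta=C\big(\eps+\sup|N\cdot(V-v)-p|\big).
\end{equation}

\begin{lemma}\label{bounds}
Let $Z$ be an $\eps$-solution with $\eps\geq0$ small, possibly defined only before a stopping time.
\begin{itemize}
\item[(i)] For a frozen or a sliding system, $\Lambda_t+\sup_{[0,t]}|V|\leq C(|V_0|+\eps+\sup_{[0,t]}|W|)$. In particular, for $\eps=0$,
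\[\|Z_t\|\leq C\big(\|Z_0\|+\sqrt t+\sup_{[0,t]}|W|\big).\]
\item[(ii)] Let $z_0\in\Sigma$, $|z_0|\leq R$, and $\Delta_t:=\|(X_t-x_0-tv_0,\,V_t-v_0)\|$. For $0\leq a\leq t$,
\[1\wedge(\Delta_t+\Lambda_t-\Lambda_a)\leq C_R\big(\Delta_a+\sqrt t+\eps+\sup_{[a,t]}|W-W_a|\big).\]
\item[(iii)] For a frictional system, $\Lambda_t+\sup_{[0,t]}|Z|$ is bounded in probability, uniformly in $\eps$ and in bounded initial states. For $\eps=0$ this also holds with drift $b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $v=0$ in (\ref{etaF}) or (\ref{etaS}). For a sliding system, the term $\sup|N-\nabla f|\,\sup|V|$ is absorbed by the left side, provided the cutoff was taken at a small enough distance.

(ii) Let $g$ be the quantity in parentheses. We may assume it is small. Stop the process when $|X-x_0|$ reaches a small $\delta$, and let $y$ be the increment of $\Lambda$ plus $\sup|V-v_0|$ from time $a$ up to then. Since $J(x_0)v_0=0$, Lemma \ref{osc} with $v=v_0$ gives
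\[y\leq C\big(g+(1+y)\sup|X-x_0|\big).\]
For small $\delta$ this yields $y\leq C(g+\sup|X-x_0|)$. On the other hand, $\sup|X-x_0|\leq Cg^2(1+y)$. Hence $y\leq Cg$, the stopping does not occur, and $\Delta_t\leq Cg$.

(iii) By Condition \ref{geom}, there is a $C^1$ vector field $\zeta(x)$, bounded with its derivative, such that $J\zeta=(1,0)$ on $\{f=0\}$. Then $\zeta(X)\cdot V-\Lambda$ is a continuous semimartingale with bounded diffusion coefficient and drift $O(1+|Z|^2)$. By (\ref{diss}), the impulses increase $|V|^2$ by at most $C_1\eps\,d\Lambda$. So, for a suitable $C$,
\[e^{-Ct}\big(1+|Z_t|^2-C_1\eps\,\zeta(X_t)\cdot V_t\big)\]
is a local supermartingale, and it is at least $e^{-Ct}(1+|Z_t|^2)/2$. This bounds $Z$. The equation for $\zeta(X)\cdot V$ then bounds $\Lambda$.
\end{proof}

\begin{lemma}\label{compact}
Consider either of the following situations.
\begin{itemize}
\item[(A)] $Z^j$ are $\eps_j$-solutions of a fixed system, $\eps_j\to0$, and $t_0=0$.
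\item[(B)] $Z^j$ are the rescalings (\ref{rescaled}) of $\eps_j$-solutions, for $t\geq t_0\in\{0,1\}$. Here $z_0=z_0^j\in\Sigma$ tends to $z_*$, $r=r_j\to0$ and $\eps_j\leq r_j^2$.
\end{itemize}
Assume that $Z^j_{t_0}$ converges to a point $z$. A subsequence can be realized on one probability space so that, almost surely, $X^j\to X$ locally uniformly and $V^j_t\to V_t$ at each continuity point $t>t_0$ of $V$. The limit $Z$ is a solution of the fixed system in case (A), and of the system frozen at $z_*$ in case (B).

If $z\in E$, then $Z_{t_0}=z$. If $t_j\to t$ and $Z^j_{t_j}\to z'\in\Sigma\cup\Sigma_1$, then $Z_t=z'$.
\end{lemma}

\begin{proof}
We write the proof for frictional systems. For sliding systems, replace $J^TdI$ by $k\,d\Lambda$ and use (\ref{etaS}) throughout.

In case (B), put $x^j(t,x):=x_0^j+r_j^2tv_0^j+r_j^3x$. The rescaled process has gap function $r_j^{-3}f(x^j(t,x))$, matrix $J^j:=J(x^j(t,x))$ and contact velocity $J^jv+a^j$, where $a^j:=J^jv_0^j/r_j$. Since $z_0^j\in\Sigma$, Taylor's formula shows that the first two converge locally uniformly to the frozen coefficients, and that $a^j=O(r_j)$. The impact law is unchanged, by homogeneity, and the kicks have size $\eps_j/r_j\to0$. So the two cases can be treated together.

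By Lemma \ref{bounds}, the laws of $(X^j,W^j,d\Lambda^j,d\Theta^j)$ are tight, with the vague topology for the measures. Pass to an almost surely convergent realization, and define $V$ by (\ref{eq}) as a right continuous process. Any mass of $dI$ at $t_0$ is included in $V_{t_0}$. The stated convergence and a) follow. The process $W$ is a Brownian motion for the right continuous filtration generated by the limit.

We next prove a stability property. Let $z'=(X_t,v)\in\Sigma\cup\Sigma_1$, and let $\eta>0$ be small. Then there is a $\delta>0$ such that, for large $j$,
\begin{equation}\label{stab}
|a-t|\leq\delta,\quad|V^j_a-v|\leq\delta\qquad\Longrightarrow\qquad\sup_{[a,t+\delta]}|V^j-v|\leq\eta.
\end{equation}
For $z'\in\Sigma_0$, use Lemma \ref{osc} with (\ref{etaF}), where $J(X)v$ is replaced by $J^jv+a^j$. This quantity is small on $[t-\delta,t+\delta]$. For $z'\in\Sigma_1$, (I2) shows that all impulses are sliding up to and including the first time at which $|V^j-v|>\eta$. Lemma \ref{osc} with (\ref{etaS}) shows that this time does not occur before $t+\delta$.

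Property (\ref{stab}) gives the last assertion of the lemma. It gives $Z_{t_0}=z$ when $z\in\Sigma\cup\Sigma_1$. For the other points of $E$ the motion is initially free, and the conclusion is clear.

Suppose $Z_{t-}\in\Sigma\cup\Sigma_1$. Apply (\ref{stab}) with a continuity point $a<t$ close to $t$. This proves c). If $Z_{t-}\in\Sigma_1$, it also shows that $d\Theta^j=\mp\mu\,d\Lambda^j$ on a fixed neighborhood of $t$, which proves d).

Finally, suppose $f(X_t)=0$ and $p_{t-}<0$. Choose $a<t$ with $f(X)>0$ on $[a,t)$. The free motion from $Z_a$ crosses $\{f=0\}$ transversally at $t$. So the first contact time $t_j$ of $Z^j$ after $a$ tends to $t$, and $Z^j_{t_j-}\to Z_{t-}$. By continuity of the impact law, $Z^j_{t_j}\to z':=(X_t,\cR(Z_{t-}))$. If $p(z')>0$, a free flight of duration bounded below follows, and $Z_t=z'$. Otherwise $z'\in\Sigma\cup\Sigma_1$ by (I3), and again $Z_t=z'$. This proves b).
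\end{proof}

The last two lemmas concern a frozen system that satisfies (H). They are used for $P^\dagger_t$ and $Q$ before Proposition \ref{frozenunq}, and for $P_t$ and $\bar Q$ only after it.

\begin{lemma}\label{smooth}
Let $H_t$ denote $P^\dagger_t$ or $P_t$.
\begin{itemize}
\item[(i)] The map $(t,z)\mapsto H_t(z,\cdot)$ is continuous in total variation on $(0,\infty)\times E_0$. For $t>0$ and $z\in E$, the measure $H_t(z,\cdot)$ is carried by $E_0$.
\item[(ii)] Given $R,t,\eta>0$, there is a compact set $K\subset E_0$ such that every solution with $\|Z_0\|\leq R$ satisfies $\int_0^t\P(Z_a\notin K)\,da<\eta$.
\item[(iii)] For $t>0$, the family $\{H_t(z,\cdot):z\in E_0,\ \|z\|\leq R\}$ is totally bounded for $\|\cdot\|_\omega$.
\item[(iv)] $H_t(z,O)>0$ for $t>0$, $z\in E_0$ and every nonempty open set $O\subset E_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g_a$ be the Gaussian kernel of the free motion. The measure $H_t(z,\cdot)$ differs from $\int_{E_0}g_a(z,dy)H_{t-a}(y,\cdot)$ by at most twice the probability of a contact before time $a$. This probability is small for small $a$, locally uniformly in $z\in E_0$. Compare $(t,z,a)$ with $(t',z',a+t'-t)$, and use the continuity of $g$ in total variation.

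For $z\in E_0$, the function $t\mapsto H_t(z,E\setminus E_0)$ is now continuous, and it vanishes almost everywhere by Lemma \ref{null}. So it vanishes for all $t>0$. For general $z\in E$, apply the Markov property at an earlier time at which the process is almost surely in $E_0$.

(ii) Large states are controlled by Lemma \ref{bounds}(i). If the assertion failed, Lemma \ref{compact} would produce a solution that violates Lemma \ref{null}.

(iii) Write
\[H_t(z,\cdot)=\frac2t\int_0^{t/2}\!\!\int H_a(z,dy)H_{t-a}(y,\cdot)\,da.\]
By (ii) and Proposition \ref{exist}, restricting $y$ to a compact set $K\subset E_0$ causes an error that is uniformly small. By (i), the set $\{H_a(y,\cdot):a\in[t/2,t],\ y\in K\}$ is compact in total variation. Its convex hull with $0$ is therefore totally bounded. The weight $\omega$ is uniformly integrable by Lemma \ref{bounds}(i).

(iv) Any two states of $E_0$ are joined, in time $t$, by a smooth curve that stays in $\{f>0\}$. The free motion follows such a curve closely with positive probability.
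\end{proof}

\begin{lemma}\label{perron}
The operators $Q$ and $\bar Q$ have essential spectral radius at most $1/4$ on $\cB$, and (\ref{spec}) holds.
\end{lemma}

\begin{proof}
Lemma \ref{bounds}(i) gives $Q^m\omega\leq C(1+4^{-m}\omega)$, with $C$ independent of $m$. So $1_{\{\|z\|>2^m\}}Q^m$ has norm at most $C4^{-m}$. The operator $1_{\{\|z\|\leq2^m\}}Q^m$ is compact by Lemma \ref{smooth}(iii). The same holds for $\bar Q$. The essential spectral radius is the limit of the $m$th roots of the distances from the $m$th powers to the compact operators \citep{Nus70}, and the first assertion follows. In particular, for every $\vartheta>1/4$, the spectrum outside the disk of radius $\vartheta$ consists of finitely many poles of finite rank.

Let $\rho$ be the spectral radius of $Q$. Choose $\zeta$ in the row space of $J$ so that $\ell(z):=\zeta\cdot v$ satisfies $d\ell(Z)=\zeta\cdot\sigma\,dW+d\Lambda$. Since $\ell$ vanishes on $\Sigma$, optional stopping gives
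\begin{equation}\label{ell}
Q\ell=\frac12(\ell+g),\qquad g(z):=\E_z\Lambda_{3\wedge T}>0.
\end{equation}
Hence $Q^m\ell\geq2^{-m}\ell$, and $\rho\geq1/2$.

Since $Q$ is positive, $\rho$ belongs to its spectrum, and so it is a pole of the resolvent. The leading Laurent coefficient at $\rho$ is a norm limit of positive kernels, and thus a nonzero positive kernel. It provides a function $h\geq0$ and a measure $\nu\geq0$, both nonzero, with $Qh=\rho h$, $\nu Q=\rho\nu$ and $\nu(\omega)<\infty$. By Lemmas \ref{smooth} and \ref{bounds}(i), eigenfunctions with nonzero eigenvalue are continuous, $h>0$, and $\nu$ has full support. Integrating $Q1\leq1$ against $\nu$ gives $\rho\leq1$. Integrating (\ref{ell}) gives $(2\rho-1)\nu(\ell)=\nu(g)>0$. Therefore $\rho>1/2$.

Suppose $Q\psi=\vartheta\psi$ with $|\vartheta|=\rho$ and $\psi\neq0$. Then $\rho|\psi|\leq Q|\psi|$, and integration against $\nu$ forces equality. By continuity and Lemma \ref{smooth}(iv), $\psi$ has constant argument. Hence $\vartheta=\rho$ and $\nu(\psi)\neq0$. It follows that the eigenspace is spanned by $h$, and there is no Jordan block because $\nu(h)>0$. Normalize so that $\nu(h)=1$. Then (\ref{spec}) holds for any $\rho_1\in(1/2,\rho)$ larger than the modulus of the rest of the spectrum.
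\end{proof}

\section{Notation}\label{notation}

\noindent$a\cdot b$ is the scalar product, $|\cdot|$ is the Euclidean norm, and $J^T$ is the transpose of $J$.

\noindent$\|(x,v)\|=|v|+|x|^{1/3}$ is homogeneous of degree one under $D_r(x,v)=(r^3x,rv)$.

\noindent$u_t=(p_t,s_t)=J(X_t)V_t$, and the subscript $t-$ denotes a left limit.

\noindent$\Lambda^c$ and $\Theta^c$ are the continuous parts of $\Lambda$ and $\Theta$.

\noindent For a signed measure $\pi$ and a weight $\omega$, $\pi(\psi)=\int\psi\,d\pi$ and $\|\pi\|_\omega=\int\omega\,d|\pi|$. The norm $\|\pi\|_{TV}$ corresponds to $\omega=1$.

\noindent$h\otimes\nu$ is the operator $\psi\mapsto\nu(\psi)h$.

\noindent Filtrations satisfy the usual conditions, and $e^{-\alpha t}$ times any quantity is read as zero when $t=\infty$.

\noindent$c$ and $C$ are positive constants whose values may change from line to line. They may depend on the data and on quantities fixed in the argument, but never on $r$, $\eps$ or the choice of solution.

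\begin{thebibliography}{99}\small

\bibitem[Ballard(2000)]{Bal00} P.~Ballard. The dynamics of discrete mechanical systems with perfect unilateral constraints. {\em Arch. Ration. Mech. Anal.} 154, 199--274, 2000.

\bibitem[Ballard and Basseville(2005)]{BB05} P.~Ballard and S.~Basseville. Existence and uniqueness for dynamical unilateral contact with Coulomb friction: a model problem. {\em M2AN Math. Model. Numer. Anal.} 39, 59--77, 2005.

\bibitem[Ballard and Charles(2018)]{BC18} P.~Ballard and A.~Charles. An overview of the formulation, existence and uniqueness issues for the initial value problem raised by the dynamics of discrete systems with unilateral contact and dry friction. {\em C. R. M\'ecanique} 346, 222--236, 2018.

\bibitem[Bass and Pardoux(1987)]{BP87} R.~F. Bass and \'E.~Pardoux. Uniqueness for diffusions with piecewise constant coefficients. {\em Probab. Theory Related Fields} 76, 557--572, 1987.

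\bibitem[Bernardin et~al.(2004)]{BSL04} F.~Bernardin, M.~Schatzman and C.-H. Lamarque. A stochastic differential equation from friction mechanics. {\em C. R. Acad. Sci. Paris, Ser. I} 338, 837--842, 2004.

\bibitem[Bertoin(2007)]{Ber07} J.~Bertoin. Reflecting a Langevin process at an absorbing boundary. {\em Ann. Probab.} 35, 2021--2037, 2007.

\bibitem[Bertoin(2008)]{Ber08} J.~Bertoin. A second order SDE for the Langevin process reflected at a completely inelastic boundary. {\em J. Eur. Math. Soc.} 10, 625--639, 2008.

\bibitem[Bossy and Jabir(2015)]{BJ15} M.~Bossy and J.-F. Jabir. Lagrangian stochastic models with specular boundary condition. {\em J. Funct. Anal.} 268, 2015. arXiv:1304.6050.

\bibitem[Champneys and V\'arkonyi(2016)]{CV16} A.~R. Champneys and P.~L. V\'arkonyi. The Painlev\'e paradox in contact mechanics. {\em IMA J. Appl. Math.} 81, 2016. arXiv:1601.03545.

\bibitem[Costantini and Kurtz(2018)]{CK18} C.~Costantini and T.~G. Kurtz. Existence and uniqueness of reflecting diffusions in cusps. {\em Electron. J. Probab.} 23, 2018. arXiv:1710.06281.

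\bibitem[G\'enot and Brogliato(1999)]{GB99} F.~G\'enot and B.~Brogliato. New results on Painlev\'e paradoxes. {\em Eur. J. Mech. A Solids} 18, 653--677, 1999.

\bibitem[Hogan and Kristiansen(2017)]{HK17} S.~J. Hogan and K.~U. Kristiansen. On the regularization of impact without collision: the Painlev\'e paradox and compliance. {\em Proc. R. Soc. A} 473, 2017. arXiv:1610.00143.

\bibitem[Jacob(2012)]{Jac12} E.~Jacob. Langevin process reflected on a partially elastic boundary I. {\em Stochastic Process. Appl.} 122, 2012. arXiv:1004.1953.

\bibitem[Jacob(2013)]{Jac13} E.~Jacob. Langevin process reflected on a partially elastic boundary II. {\em S\'eminaire de Probabilit\'es XLV}, Lecture Notes in Math. 2078, 245--275, 2013.

\bibitem[Kristiansen and Hogan(2018)]{KH18} K.~U. Kristiansen and S.~J. Hogan. Le canard de Painlev\'e. {\em SIAM J. Appl. Dyn. Syst.} 17, 2018. arXiv:1703.07665.

\bibitem[Nordmark et~al.(2011)]{NDC11} A.~Nordmark, H.~Dankowicz and A.~Champneys. Friction-induced reverse chatter in rigid-body mechanisms with impacts. {\em IMA J. Appl. Math.} 76, 85--119, 2011.

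\bibitem[Nordmark et~al.(2018)]{NVC18} A.~Nordmark, P.~L. V\'arkonyi and A.~R. Champneys. Dynamics beyond dynamic jam; unfolding the Painlev\'e paradox singularity. {\em SIAM J. Appl. Dyn. Syst.} 17, 2018. arXiv:1707.08343.

\bibitem[Nussbaum(1970)]{Nus70} R.~D. Nussbaum. The radius of the essential spectrum. {\em Duke Math. J.} 37, 473--478, 1970.

\bibitem[Painlev\'e(1895)]{Pai95} P.~Painlev\'e. Sur les lois du frottement de glissement. {\em C. R. Acad. Sci. Paris} 121, 112--115, 1895.

\bibitem[Stewart(1998)]{Ste98} D.~E. Stewart. Convergence of a time-stepping scheme for rigid-body dynamics and resolution of Painlev\'e's problem. {\em Arch. Ration. Mech. Anal.} 145, 215--260, 1998.

\bibitem[Stronge(2000)]{Str00} W.~J. Stronge. {\em Impact Mechanics}. Cambridge University Press, 2000.

\bibitem[Stroock and Varadhan(1979)]{SV79} D.~W. Stroock and S.~R.~S. Varadhan. {\em Multidimensional Diffusion Processes}. Springer, 1979.

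\bibitem[Taylor and Williams(1993)]{TW93} L.~M. Taylor and R.~J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. {\em Probab. Theory Related Fields} 96, 283--317, 1993.

\end{thebibliography}

\end{document}
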